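\documentclass[prb,twocolumn,showpacs,amssymb]{revtex4}

\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Sharp limits on the effect of trap anharmonicity on the
temperature for Bose-Einstein condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\bigskip
We consider free bosons in any trap whose Laplacian nowhere exceeds that of
a given harmonic trap (for cylindrical traps, its radial and axial parts
separately). The sum of the first $K$ excitation energies is proved to be
largest for the harmonic trap, for every $K$. Hence, at a given number of
trapped levels, such an anharmonicity can only lower the critical
temperature and the condensate occupation, whatever the number of atoms.
The increase of up to 45\% predicted from a truncated harmonic spectrum
turns out to be the exact large-$N$ supremum over these traps. For
elongated magnetic microtraps, Maxwell's equations replace the radial
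hypothesis, and we find the whole range of critical temperatures that wires
can produce. In a deep trap the shift is negative.
\end{abstract}

\pacs{03.75.Hh, 03.65.Ge}

\maketitle

The temperature $T_c$ for Bose-Einstein condensation (BEC) of a dilute
vapor in a harmonic trap is close to its free-boson value \cite{Dalfovo},
and the corrections are well understood. The finite-$N$ shift is known
beyond leading order \cite{Noronha}. The interaction shift has been
computed \cite{GPS}, measured \cite{Smith} and, in a mean-field limit,
derived rigorously \cite{DS}. Anharmonicity, in contrast, has been studied
one potential at a time: power-law traps \cite{Jaouadi}, quartic terms
\cite{quartic}, the ideal Ioffe trap \cite{Luiten}, shallow wells
\cite{Martikainen} and a focused laser beam \cite{Simon}. For magnetic
traps in which the field saturates, Gonzalez \cite{Gonzalez} proposed to
keep the harmonic spectrum and to cut it off at the trap depth. He obtained
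an increase of $T_c$ of up to 45\%, and argued that the effect should
matter in microtraps.

A real saturating potential also moves the levels that lie below the
cutoff. Here we determine the outcome, without expanding in the
anharmonicity and without choosing a shape for the trap. The main result
is an exact inequality for the quantum spectrum, which shows that the
truncated oscillator has the highest $T_c$ at every $N$. The second result
identifies the formula of Ref.~\onlinecite{Gonzalez} as a supremum. The
third one gives, in the continuum model, all the values of $T_c$ that
magnetostatics allows in an elongated microtrap. As in the calculation of
Ref.~\onlinecite{Gonzalez}, the atoms do not interact.

Let $H=-\hbar^2\Delta/2m+V$, with $V$ continuous and $\min V=0$. The levels
below the continuum are $E_0<E_1\le\dots$, counted with multiplicity, and
$\epsilon_j=E_j-E_0$. The atoms occupy the lowest $M\ge2$ levels. These
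may be all the bound states, or those left by an evaporation knife. The
critical temperature is defined, as usual, by $N_c(T_c)=N$, where
\begin{equation}
N_c(T)=\sum_{j=1}^{M-1}b(\epsilon_j),\qquad
b(\epsilon)=\frac{1}{e^{\epsilon/k_BT}-1}.
\label{Nc}
\end{equation}
In the continuum model the sum becomes
$\int_0^{\epsilon_{max}}g(\epsilon)b(\epsilon)\,{\rm d}\epsilon$, with $g$
the semiclassical density of states.

We write ${\bf r}=(r_1,r_2,z)$ and $\rho^2=r_1^2+r_2^2$. The reference
oscillator is $V_h=m(\omega_\rho^2\rho^2+\omega_z^2z^2)/2$, with excitation
energies $\epsilon_j^h$ and mean frequency
$\omega_0=(\omega_\rho^2\omega_z)^{1/3}$. In the continuum model without a
cutoff it condenses at $k_BT_c^0=\hbar\omega_0[N/\zeta(3)]^{1/3}$. The
estimate $T_G$ of Ref.~\onlinecite{Gonzalez} solves $N_G(T_G)=N$, where
\begin{equation}
N_G(T)=\int_0^{\epsilon_{max}}
\frac{\epsilon^2\,b(\epsilon)}{2(\hbar\omega_0)^3}\,{\rm d}\epsilon .
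\label{NG}
\end{equation}
The ratio $T_G/T_c^0$ is greater than one and depends only on
$x=\epsilon_{max}/k_BT_c^0$.

We describe saturation by requiring that the trap be nowhere more curved
than the oscillator:
\begin{equation}
(\partial_1^2+\partial_2^2)V\le2m\omega_\rho^2,\qquad
\partial_z^2V\le m\omega_z^2 .
\label{A}
\end{equation}
If the reference oscillator is isotropic, a single condition is enough:
\begin{equation}
\Delta V\le3m\omega_0^2 .
\label{B}
\end{equation}
The derivatives are taken as distributions. Neither symmetry nor convexity
of $V$ is assumed. Any increasing concave function of $V_h$ with unit
initial slope, such as a Gaussian well, satisfies (\ref{A}).

For a trap of depth $U$, the conditions need only be checked inside the
well, that is, in a component of $\{V<U\}$. Setting $V=U$ outside preserves
them, by the gluing lemma for superharmonic functions. In a magnetic trap
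$V=\mu_m(|{\bf B}|-B_0)$, where $B_0>0$ is the minimum field and the
components of ${\bf B}$ are harmonic functions. Thus
$\Delta|{\bf B}|\le\sum_{ij}(\partial_iB_j)^2/B_0$, and a bound on the
field gradient in the well always gives (\ref{B}) with an explicit
$\omega_0$.

{\it Result 1. Assume (\ref{A}) or (\ref{B}). Then}
\begin{equation}
\sum_{j<K}\epsilon_j\le\sum_{j<K}\epsilon_j^h
\qquad\mbox{\it for all }K\le M.
\label{major}
\end{equation}
{\it For every $N$,}
\begin{equation}
T_c\le T_c^h,
\label{Tc}
\end{equation}
{\it where $T_c^h$ is computed from the lowest $M$ levels of the
oscillator. If these include all
$\epsilon_j^h\le\hbar\max(\omega_\rho,\omega_z)$, equality holds only when
$V$ is that oscillator, up to a rigid motion. In the canonical ensemble,
for all $N$, $T$ and $n$, the ground-state occupation obeys}
\begin{equation}
{\rm Prob}(N_0\ge n)\le{\rm Prob}^h(N_0\ge n).
\label{prob}
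\end{equation}

For a confining trap one may let $M\to\infty$. Then $T_c$ is bounded by
the exact harmonic value, with all its finite-$N$ corrections.

The case $K=2$ of (\ref{major}) is the familiar dipole sum-rule bound. If
the whole Hessian of $V$ is at most $m\omega_0^2$, a level-by-level
comparison follows by combining theorems of Brascamp and Lieb \cite{BL},
Caffarelli \cite{Caffarelli} and Milman \cite{Milman}. Under (\ref{B}) such
a comparison is false: a small term proportional to $r_1^2-r_2^2$, added to
the isotropic oscillator, raises $\epsilon_3$. De Philippis and Shenfeld
\cite{DPS} found a version of Caffarelli's theorem under a Laplacian bound,
and used it to compare probability densities. Equation (\ref{major}) is a
spectral counterpart, and we obtain it by a different method.

To prove Result 1, set $\hbar=m=1$. In both cases the coordinates are split
into groups $\sigma$, with $d_\sigma$ members of common frequency
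$\omega_\sigma$, and the partial Laplacians obey
$\Delta_\sigma V\le d_\sigma\omega_\sigma^2$. The normalized ground state
$\psi_0=e^{-W}$ is positive, decays exponentially, and has second
derivatives in $L^p_{loc}$ for all finite $p$. We first show that
\begin{equation}
\Delta_\sigma W\le d_\sigma\omega_\sigma .
\label{LY}
\end{equation}
For smooth potentials, estimates of this type go back to Li and Yau
\cite{LiYau}. We adapt the product-formula argument of
Ref.~\onlinecite{BL}, which needs no smoothness.

Fix a group, of frequency $\omega$. Call its coordinates $y$ and the other
ones $y'$. Let ${\cal C}_a$ be the set of positive, bounded, continuous
$\psi$ for which $\ln\psi+a|y|^2/2$ is subharmonic in $y$. Multiplication
by $e^{-\tau V}$ maps ${\cal C}_a$ into ${\cal C}_{a+\tau\omega^2}$. If
$\psi=e^{-a|y|^2/2}\chi$, completing the square gives
\begin{equation}
e^{\tau\Delta/2}\psi=c\,e^{-\frac{a|y|^2}{2(1+a\tau)}}\,
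{\mathbb E}\,\chi\Big(\frac{y}{1+a\tau}+\xi,\;y'+\xi'\Big),
\end{equation}
where $c>0$ and the Gaussian vector $(\xi,\xi')$ do not depend on
${\bf r}$. By H\"older's inequality, an average of functions with
subharmonic logarithm has a subharmonic logarithm. Hence $e^{\tau\Delta/2}$
maps ${\cal C}_a$ into ${\cal C}_{a/(1+a\tau)}$. Since
\begin{equation}
\frac{\omega+\tau\omega^2}{1+\tau\omega+\tau^2\omega^2}\le\omega,
\end{equation}
the product $e^{\tau\Delta/2}e^{-\tau V}$ preserves ${\cal C}_\omega$.

Start from $e^{-\omega r^2/2}$, use Trotter's formula for $e^{-t(H-E_0)}$,
and let $t\to\infty$. This shows that $\psi_0$ is the $L^2$ limit of a
sequence $\psi^{(l)}\in{\cal C}_\omega$. For $s>0$ the functions
$e^{s\Delta/2}\psi^{(l)}\in{\cal C}_\omega$ converge uniformly to
$e^{s\Delta/2}\psi_0>0$, which tends locally uniformly to $\psi_0$ as
$s\to0$. Subharmonicity survives both limits, and (\ref{LY}) follows.

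Next we use the real scalar product
$\langle p,q\rangle=\int pq\,\psi_0^2\,{\rm d}^3r$. The mean value of
$H-E_0$ in a normalized state $p\psi_0$ is
$\frac12\sum_i\|\partial_ip\|^2$. The adjoint of $\partial_i$ is
$A_i=-\partial_i+2\partial_iW$. For smooth $q$ of compact support, an
integration by parts gives
$\|A_iq\|^2=\|\partial_iq\|^2+2\langle q,(\partial_i^2W)q\rangle$. By
(\ref{LY}),
\begin{equation}
\sum_{i\in\sigma}\|A_iq\|^2\le\sum_{i\in\sigma}\|\partial_iq\|^2
+2d_\sigma\omega_\sigma\|q\|^2 .
\label{comm}
\end{equation}
A smooth cutoff at large distances and Fatou's lemma extend (\ref{comm}) to
polynomials. The same cutoff gives
$\langle\partial_ip,q\rangle=\langle p,A_iq\rangle$ for polynomials $p,q$.

Let $P(E)$ be the span of the monomials
$r_1^{\alpha_1}r_2^{\alpha_2}z^{\alpha_3}$ with
$\sum_i\alpha_i\omega_i\le E$, and let $D(E)$ be its dimension. For $E<0$,
$P(E)=\{0\}$. Define
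\begin{equation}
S_\sigma(E)=\sum_p\sum_{i\in\sigma}\|\partial_ip\|^2,
\end{equation}
where $p$ runs over an orthonormal basis of $P(E)$. For $i\in\sigma$, the
derivative $\partial_i$ maps $P(E)$ into $P(E-\omega_\sigma)$. Let $q$ run
over an orthonormal basis of the latter space. Bessel's inequality and
(\ref{comm}) give
\begin{eqnarray}
S_\sigma(E)&=&\sum_{i\in\sigma}\sum_{p,q}\langle p,A_iq\rangle^2
\le\sum_{i\in\sigma}\sum_q\|A_iq\|^2\nonumber\\
&\le&S_\sigma(E-\omega_\sigma)+2d_\sigma\omega_\sigma D(E-\omega_\sigma).
\label{rec}
\end{eqnarray}
For the oscillator both steps are equalities, because
$A_i=-\partial_i+2\omega_ir_i$ maps $P(E-\omega_\sigma)$ into $P(E)$ and
(\ref{LY}) is saturated. By induction, $S_\sigma(E)\le S_\sigma^h(E)$.
Moreover, for the oscillator $\psi_0P(E)$ is exactly the span of the
eigenstates with $\epsilon_j^h\le E$.

If $H$ has finitely many bound states, complete the sequence $E_j$ by
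repeating the continuum threshold, so that the $E_j$ are the min-max
values. The Rayleigh-Ritz principle on the trial space $\psi_0P(E)$ yields
\begin{equation}
\sum_{j<D(E)}\epsilon_j\le\frac12\sum_\sigma S_\sigma(E)
\le\sum_{j<D(E)}\epsilon_j^h .
\label{shell}
\end{equation}
This is (\ref{major}) whenever $K$ closes a shell of the oscillator.
Between two consecutive closed shells, the right-hand side of (\ref{major})
is linear in $K$ and the left-hand side is convex. So (\ref{major}) holds
for all $K$.

Summation by parts turns (\ref{major}) into
\begin{equation}
\sum_{j=1}^{M-1}c_j(\epsilon_j^h-\epsilon_j)\ge0
\quad\mbox{if }c_1\ge c_2\ge\dots\ge0 .
\label{abel}
\end{equation}
The function $b$ is decreasing and convex, so
$b(\epsilon_j)-b(\epsilon_j^h)\ge c_j(\epsilon_j^h-\epsilon_j)$ with the
admissible weights $c_j=-b'(\epsilon_j^h)$. Thus $N_c(T)\ge N_c^h(T)$ for
all $T$, which is (\ref{Tc}).

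If $T_c=T_c^h$, strict convexity forces $\epsilon_j=\epsilon_j^h$ for
$j<M$. Under the stated condition on $M$, (\ref{shell}) is then saturated
for $E\le\max_i\omega_i$, so that $\psi_0P(E)$ is invariant under $H$.
Since $(H-E_0)r_i\psi_0=(\partial_iW)\psi_0$, we have
$\partial_iW\in P(\omega_i)$. Therefore $\partial_i\partial_jW$ lies in
both $P(\omega_i-\omega_j)$ and $P(\omega_j-\omega_i)$, and is constant.
So $V$ is quadratic, and the equalities $\epsilon_j=\epsilon_j^h$ fix its
frequencies one after the other.

It remains to prove (\ref{prob}); related monotonicity properties are found
in Refs.~\onlinecite{Suto,Guan}. Let $Z_N$ be the canonical partition
function for the energies $\epsilon_j$, with $Z_N=0$ for $N<0$. Then
\begin{equation}
{\rm Prob}(N_j\ge n)=e^{-n\epsilon_j/k_BT}\,Z_{N-n}/Z_N .
\label{tail}
\end{equation}
The sequence $Z_N$ is a convolution of geometric sequences, hence
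log-concave, and $Z_{N-n}/Z_N$ does not decrease with $N$. Summing
(\ref{tail}) over $n\ge1$, we see that
$c_j=\langle N_j\rangle_N-\langle N_j\rangle_{N-1}$ is a polynomial in
$e^{-\epsilon_j/k_BT}$ whose coefficients are nonnegative and independent
of $j$. These $c_j$ are thus admissible in (\ref{abel}), for any ordered
spectrum. Along the ordered spectra $(1-s)\epsilon_j^h+s\epsilon_j$,
\begin{equation}
\frac{\rm d}{{\rm d}s}\ln\frac{Z_N}{Z_{N-1}}
=\frac1{k_BT}\sum_jc_j(s)\,(\epsilon_j^h-\epsilon_j)\ge0 .
\end{equation}
Each factor of ${\rm Prob}(N_0\ge n)=\prod_{l=N-n+1}^NZ_{l-1}/Z_l$, where
$n\le N$, is therefore largest for the oscillator. This completes the proof
of Result 1.

Let us now fix the cutoff energy instead of the number of levels, as is
done in Ref.~\onlinecite{Gonzalez}.

{\it Result 2. Fix the frequencies and $x>0$, and let
$\epsilon_{max}=xk_BT_c^0$. Consider all traps that satisfy (\ref{A}) or
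(\ref{B}) and have no continuum below $\epsilon_{max}$. Let the atoms
occupy the levels with $E_j<\epsilon_{max}$ (if there are infinitely many,
$T_c=0$). Then}
\begin{equation}
\lim_{N\to\infty}\ \sup_V\ \frac{T_c}{T_G}=1 .
\label{sup}
\end{equation}

The trap may change arbitrarily with $N$, so Weyl's law cannot be applied
directly. Take any sequence of traps, each with a minimum at the origin,
and put $X_i=\omega_ir_i\sqrt{m/\epsilon_{max}}$. Then
$H/\epsilon_{max}={\cal K}+v(X)$, where
\begin{equation}
{\cal K}=-\frac{\eta^2}{2}\sum_i\frac{\omega_i^2}{\omega_0^2}
\frac{\partial^2}{\partial X_i^2},\qquad
\eta=\frac{\hbar\omega_0}{\epsilon_{max}}\to0 .
\end{equation}
We have $v\ge0$, $v(0)=0$ and $\Delta v\le3$. The functions $X^2/2-v$ are
thus subharmonic, locally bounded above uniformly, and zero at the origin.
Such a family is relatively compact in $L^p_{loc}$ for $p<3$
\cite{Hormander}. Passing to a subsequence, we may assume that
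$v\to v_\infty$ in $L^{3/2}$ of the ball $|X|<2$.

The mean of $v$ over a sphere of radius $|X|$ is at most $X^2/2$. For
$0<s\le1$, Jensen's inequality gives
\begin{equation}
\frac{\sqrt2}{3\pi^2}\int_{|X|<2}(s-v)_+^{3/2}\,{\rm d}^3X\ge\frac{s^3}{6},
\label{jensen}
\end{equation}
and the same holds for $v_\infty$. Let $\nu$ count the negative eigenvalues
of an operator on the ball with Dirichlet conditions, and let $n(s)$ be the
number of $E_j<s\epsilon_{max}$. For $\delta>0$, the min-max principle
implies
\begin{equation}
n(s)\ge\nu[(1+\delta){\cal K}+v_\infty-s]
-\nu[\delta{\cal K}-|v-v_\infty|].
\end{equation}
By the Cwikel-Lieb-Rozenblum bound \cite{FLW}, the last term is at most a
constant times $\delta^{-3/2}\eta^{-3}\int|v-v_\infty|^{3/2}$, which is
$o(\eta^{-3})$. By Weyl's law for a fixed potential in $L^{3/2}$
\cite{FLW}, $\eta^3$ times the first term tends to $(1+\delta)^{-3/2}$
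times the left-hand side of (\ref{jensen}) for $v_\infty$. Letting
$\delta\to0$, we get $\liminf\eta^3n(s)\ge s^3/6$.

Since $\epsilon_j\le E_j$,
\begin{eqnarray}
N_c(T)&\ge&[n(1)-1]\,b(\epsilon_{max})\nonumber\\
&+&\int_0^1[n(s)-1]_+
\Big|\frac{{\rm d}\,b(s\epsilon_{max})}{{\rm d}s}\Big|\,{\rm d}s .
\end{eqnarray}
At fixed $T/T_c^0$, Fatou's lemma gives $\liminf N_c/N_G\ge1$. As $N_G/N$
is a fixed, strictly increasing function of $T/T_c^0$, it follows that
$\limsup T_c/T_G\le1$. For the oscillator, (\ref{Nc}) is a Riemann sum for
(\ref{NG}), and $T_c/T_G\to1$. This proves (\ref{sup}).

Results 1 and 2 cannot be improved by restricting them to magnetic traps.
The Ioffe-Pritchard field \cite{Bergeman}
\begin{eqnarray}
B_1&=&(G-Cz/2)\,r_1,\qquad B_2=-(G+Cz/2)\,r_2,\nonumber\\
B_z&=&B_0+C(2z^2-\rho^2)/4
\end{eqnarray}
solves Maxwell's equations exactly. Take $\mu_mC=m\omega_z^2$ and
$\mu_mG^2/B_0=m(\omega_\rho^2+\omega_z^2/2)$, and let $B_0\to\infty$. Then
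$V\to V_h$, with two derivatives, on bounded sets. Slightly smaller
frequencies and a large depth give admissible traps whose lowest $M$
levels are arbitrarily close to those of the oscillator.

We turn to microtraps, where the radial curvature grows towards the wires
and (\ref{A}) need not hold with the central frequencies. From now on we
use the continuum model. For wires parallel to the $z$ axis in a uniform
bias field, $F=\mu_m(B_1-iB_2)$ is a holomorphic function of $w=r_1+ir_2$
\cite{Davis}. Write the axial field as $\mu_mB_z=V_0+u(z)$, with
$V_0=\mu_mB_0$. When it varies slowly on the scale of the transverse size,
\begin{equation}
V=\sqrt{[V_0+u(z)]^2+|F(w)|^2}-V_0 .
\label{Vel}
\end{equation}
We take (\ref{Vel}) as the definition of an elongated trap. Here $F(0)=0$
and $|F'(0)|^2=m\omega_\rho^2V_0>0$. The axial profile is continuous, does
not decrease with $|z|$, behaves as $m\omega_z^2z^2/2$ near $z=0$, and is
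below $\epsilon_{max}$ only on a bounded interval.

The trap is assumed to be a single well up to an energy $U>\epsilon_{max}$.
Precisely, let $R^2=U(U+2V_0)$, and let $\Omega$ be the component of
$\{|F|<R\}$ that contains the origin. We require that $\Omega$ contain no
current and no other zero of $F$, and that $\{w\in\Omega:|F|\le s\}$ be
compact for $s<R$. Then $F$ is a proper map of degree one from $\Omega$ to
a disk, hence invertible:
\begin{equation}
w=\frac{R}{F'(0)}\,\Phi\Big(\frac FR\Big),\qquad
\Phi(\xi)=\sum_{n\ge1}a_n\xi^n,\quad a_1=1,
\end{equation}
with $\Phi$ one-to-one on the unit disk.

{\it Result 3. Fix $N$, $\omega_\rho$, $V_0$, $u$, $U$ and
$\epsilon_{max}$. For every transverse field,}
\begin{equation}
T_K\le T_c\le T_Q .
\label{range}
\end{equation}
{\it The upper value is attained only by the pure quadrupole, $\Phi=\xi$.
The lower one is attained only by the Koebe function,
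$\Phi=\xi/(1-\xi)^2$, and its rotations. The temperatures produced by
finite sets of wires are dense in this interval. If
$u\le m\omega_z^2z^2/2$, then $T_Q<T_G$.}

Indeed, integrating $|\Phi'|^2$ over a disk shows that
$\{w\in\Omega:|F|<s\}$ has area
$\pi R^2|F'(0)|^{-2}\sum_nn|a_n|^2(s/R)^{2n}$. The part of the well in
which $V<\epsilon$ therefore has volume
\begin{eqnarray}
{\cal V}(\epsilon)&=&\frac{\pi R^2}{m\omega_\rho^2V_0}
\sum_{n\ge1}n|a_n|^2\nonumber\\
&\times&\int{\rm d}z
\left[\frac{(\epsilon-u)_+(\epsilon+u+2V_0)}{R^2}\right]^n ,
\label{vol}
\end{eqnarray}
and the density of states is
\begin{equation}
g(\epsilon)=\frac{m^{3/2}}{2\sqrt2\,\pi^2\hbar^3}
\int_0^\epsilon\frac{{\cal V}(\epsilon')\,{\rm d}\epsilon'}
{\sqrt{\epsilon-\epsilon'}} .
\label{dos}
\end{equation}
Every $|a_n|^2$ enters $N_c(T)$ with a positive weight, so any departure
from the quadrupole lowers $T_c$. De Branges' theorem \cite{deBranges}
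states that $|a_n|\le n$ for a normalized one-to-one $\Phi$, with equality
for some $n\ge2$ only for the rotations of the Koebe function. This gives
(\ref{range}) and its equality cases. The term $n=1$ of (\ref{vol}) exceeds
$(2\pi/m\omega_\rho^2)\int(\epsilon-u)_+{\rm d}z$. When
$u\le m\omega_z^2z^2/2$, this is at least the harmonic volume, and
$T_Q<T_G$.

To prove density, take $\Phi_\lambda=\xi/(1-\lambda\xi)^2$, for which
$a_n=n\lambda^{n-1}$. As $\lambda$ goes from 0 to 1, $T_c$ moves
continuously from $T_Q$ to $T_K$. For $\lambda<1$, $\Phi_\lambda$ is
one-to-one near a closed disk of radius greater than one. By Runge's
theorem, the corresponding $F$ is a uniform limit of polynomials on the
image of that disk. A current density proportional to
$\cos(n\theta+\theta_0)$ on a large cylinder produces any complex multiple
of $w^{n-1}$, and it can be approximated by finitely many wires. A small
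change of the bias and of the overall field strength restores $F(0)$ and
$|F'(0)|$. By Rouch\'e's theorem, these fields are eventually single wells
up to $U$, and their inverses converge uniformly on $|F|\le R$. So their
critical temperatures converge, and Result 3 is proved.

Three consequences follow for a harmonic axial profile,
$u=m\omega_z^2z^2/2$. First, the terms $n=1,2$ of (\ref{vol}) give
$g=g_h[1+\kappa\epsilon/3+O(\epsilon^2)]$, where $g_h$ is the harmonic
density of states and
\begin{equation}
\kappa=\frac{3}{2V_0}+\frac{8|a_2|^2V_0}{U(U+2V_0)}>0 .
\end{equation}
Then $N_c=(k_BT/\hbar\omega_0)^3[\zeta(3)+\zeta(4)\kappa k_BT+O(T^2)]$. In
a fixed trap, as $x\to\infty$,
\begin{equation}
\frac{T_c-T_c^0}{T_c^0}=-\frac{\zeta(4)}{3\zeta(3)}\,\kappa\,k_BT_c^0
+O(x^{-2}).
\label{deep}
\end{equation}
The shift is negative and of order $1/x$, while the cutoff contributes only
an exponentially small amount. Equation (\ref{deep}) replaces the fit
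$+22/x^4$ of Ref.~\onlinecite{Gonzalez}.

Second, in a fixed trap the shift changes sign exactly once as $N$ grows.
Let $N_c^0=\zeta(3)(k_BT/\hbar\omega_0)^3$. The difference $N_c-N_c^0$ is
the integral of $b$ against a weight that is positive below
$\epsilon_{max}$ and negative above it. Since $\partial_T\ln b$ increases
with $\epsilon$, the ratio $b(\epsilon)/b(\epsilon_{max})$ decreases with
$T$ in the first region and increases in the second. Hence
$(N_c-N_c^0)/b(\epsilon_{max})$ is strictly decreasing. It is positive at
low $T$, because $\kappa>0$, and negative at high $T$, where $N_c$ grows
only linearly.

Third, suppose that the depth is set by saturation to the bias field, so
that $\Omega$ is unbounded, and that finitely many wires carry a nonzero
net current. Then $F=F_\infty+c/w+O(w^{-2})$, with $|F_\infty|=R$ and
$c\ne0$. So $\Omega$ contains the far part of a sector in which
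$U-V(w,0)\ge{\rm const}/|w|$. Because $V(w,z)\le V(w,0)+u(z)$, we have there
$\int(U-V)_+^{3/2}{\rm d}z\ge{\rm const}/|w|^2$, which is not integrable
over the sector. The number of trapped states diverges, and $T_c\to0$ as
$\epsilon_{max}\to U$. In practice this slow divergence is cut off by the
length of the wires. A similar need for a cutoff was found for a laser beam
in Ref.~\onlinecite{Simon}.

As an example, take a single wire at distance $d$ from the trap center.
Then $F=F_\infty w/(w+d)$, $R=|F_\infty|$ and $|a_n|=1$. In the limit
$V_0/U\to\infty$, Eqs.~(\ref{vol}) and (\ref{dos}) give
\begin{equation}
g(\epsilon)=\frac{\epsilon^2}{(\hbar\omega_0)^3}
\sum_{n\ge1}\frac{n}{n+1}\Big(\frac{\epsilon}{U}\Big)^{n-1},
\end{equation}
and the leading term of (\ref{deep}) is $-1.20\,k_BT_c^0/U$. Jensen's
inequality for the convex function $\beta(y)=y/(e^y-1)$ yields
\begin{equation}
\frac{N_c(T_c^0)}{N}\ge\frac{x^2}{\zeta(3)}\sum_{n\ge1}
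\frac{n\,(\epsilon_{max}/U)^{n-1}}{(n+1)^2}\,
\beta\Big(\frac{n+1}{n+2}\,x\Big).
\end{equation}
For $x=2.5$ and $\epsilon_{max}\ge2U/3$, the first five terms already
exceed 1.01. Thus $T_c<T_c^0$, at a value of $x$ for which the truncated
oscillator predicts an increase of about 40\%.

It was also suggested in Ref.~\onlinecite{Gonzalez} that saturation might
explain the low atom number reported for metastable Helium at
$T_c=4.7~\mu$K \cite{Pereira}. The proof of Result 2 limits this
possibility. For large $N$, no trap that obeys (\ref{A}) and has a cutoff
above $7k_BT_c$, or 33~$\mu$K, reduces the free-boson critical number by
more than 2.5\%.

To summarize, at a given number of trapped levels, the harmonic trap has
the highest critical temperature and the largest condensate among all the
traps that satisfy (\ref{A}) or (\ref{B}), for every $N$. In these traps an
increase of $T_c$ can come only from the removal of levels, and the formula
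of Gonzalez is its exact large-$N$ ceiling. In elongated magnetic traps the
transverse anharmonicity always lowers $T_c$, and
Eqs.~(\ref{range})--(\ref{dos}) give the full range of the effect. For a
single wire it can outweigh the cutoff and reverse the predicted sign of
the shift.

\end{document}
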